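\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\ZZ}{\mathscr{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EEnd}{\mathscr{E}\!\mathit{nd}}
\newcommand{\Quadrics}{\mathrm{Quad}}
\newcommand{\Az}{\mathrm{Az}}
\newcommand{\dual}{^{\vee}}
\newcommand{\inv}{^{-1}}
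\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Quadric surface bundles via hermitian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T \to S$ be a double cover of a regular integral scheme. Auel,
Parimala, and Suresh proved that the even Clifford algebra identifies
quadric surface bundles having simple degeneration and discriminant
cover $T$ with Azumaya quaternion algebras on $T$ having generically
trivial corestriction, provided that $\dim S \leq 2$, that $2$ is
invertible, and that the branch divisor is regular. We give a short
proof, consisting of a calculation with hermitian $2 \times 2$ matrices
and \'etale descent. It treats branch points like all other points, and
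it applies to every generically \'etale double cover, in any dimension
and any characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

A quadratic form $q : \EE \to \LL$ of rank $4$ on a scheme $S$, with
values in a line bundle, cuts out a family of quadrics
$Q \subset \PP(\EE)$. The family has \emph{simple degeneration} if each
geometric fiber is a smooth quadric surface or a cone over a smooth
conic. The center of the even Clifford algebra $\CC_0(q)$ then defines
a double cover $T \to S$, the \emph{discriminant cover}, on which
$\CC_0(q)$ is an Azumaya quaternion algebra. The best known example
comes from a general cubic fourfold containing a plane, where
$S = \PP^2$ and $T$ is a K3 surface \cite{voisin}. Auel, Parimala, and
Suresh \cite{APS} showed that over a regular surface the algebra
determines the family, and they found which algebras occur. The purpose
of this note is to give a simple proof of their theorem.

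Fix a double cover $f : T \to S$, that is, a finite flat morphism of
degree $2$. Write $\Quadrics_2(T/S)$ for the set of quadric surface
bundles with simple degeneration and discriminant cover $T$, up to
$S$-isomorphism. The identification of the discriminant cover with $T$
is part of the data, as it must be for $\CC_0(q)$ to be an
$\OO_T$-algebra; Remark~\ref{rem:unmarked} gives the version without
it. If $S$ is integral and $f$ is generically \'etale, write
$\Az_2(T/S)$ for the set of isomorphism classes of Azumaya quaternion
$\OO_T$-algebras whose corestriction to the function field of $S$ is
split.

\begin{theoremintro}
\label{thm:main}
For every generically \'etale double cover $T$ of a regular integral
scheme $S$, the even Clifford algebra defines a bijection
\[
\CC_0 : \Quadrics_2(T/S) \longrightarrow \Az_2(T/S).
\]
Its inverse is the norm form $N_{T/S}$ constructed in \S\ref{sec:norm}.
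\end{theoremintro}

When $\dim S \leq 2$, $2$ is invertible, and the branch divisor is
regular, this is \cite[Thm.~1]{APS}. The idea of our proof is to
compare everything with one example: the determinant on hermitian
$2\times 2$ matrices over $\OO_T$. Its even Clifford algebra is
$M_2(\OO_T)$, and its similarity $x \mapsto gxg^*$ induces conjugation
by $g$. These facts hold whether or not $f$ is ramified, and \'etale
locally on $S$ there is no other example (\S\ref{sec:hermitian}). The
transition matrices of a quaternion algebra on $T$ can therefore be used
to glue copies of this one quadric (\S\ref{sec:norm}). Regularity is
used only at the end, to see that a generically split Azumaya algebra
on $S$ is split. Theorem~\ref{thm:general} is the resulting statement
over an arbitrary noetherian base.

For \'etale covers, the correspondence is the exceptional isomorphism
${}^2\mathsf{A}_1 = \mathsf{D}_2$; see \cite[\S15.B]{KMRT} over fields,
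\cite[\S10]{KPS} over rings, and Gille--Neher--Ruether \cite{GNR} over
schemes. The relevant norm functors are those of Knus--Ojanguren
\cite{KO} and Ferrand \cite{ferrand}. The earlier proofs for ramified
covers start from the \'etale case and extend it across the branch
divisor. The proof in \cite[\S\S2--5]{APS} does so by a fiberwise study
of nonreductive orthogonal group schemes, approximation and cancellation
theorems over semilocal principal ideal domains, and gluing and purity
on surfaces. Kresch--Tschinkel \cite[Thm.~6]{KT} prove a geometric
version, with conic bundles and involution surface bundles, over regular
schemes of any dimension with $2$ invertible and regular branch divisor.
They take a Weil restriction to a root stack, then blow up, contract,
and descend; their result also covers degenerations not considered here.
See also Hassett--Tschinkel \cite[\S3]{HT} over curves and Levchenko
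\cite{levchenko}. The proof below needs none of these steps, and it does
not assume the \'etale case or the case of a field.

The ingredients themselves are familiar. Over a field, hermitian
matrices are the classical model for ${}^2\mathsf{A}_1=\mathsf{D}_2$;
see for instance \cite[\S2.7]{bruinier}. Splitting off a hyperbolic
plane along a local section is a standard tool for quadric bundles
\cite{ABB}, \cite{CO}, and the Azumaya property of $\CC_0(q)$, which we
recover, is due to Kuznetsov \cite[Prop.~3.13]{kuznetsov}. Our
contribution is the observation that this model, used directly over a
ramified quadratic algebra, proves the whole theorem.

\section{Quadric bundles and Azumaya algebras}
\label{sec:prelim}

All schemes are noetherian, as in \cite{APS}. The word \emph{locally}
always means \'etale locally on $S$, and we glue quasi-coherent sheaves
and their morphisms in this topology. We identify an $\OO_T$-algebra
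with its direct image on $S$, an algebra over $\ZZ = f_*\OO_T$. We write
$\Int(g)$ for conjugation $x \mapsto gxg\inv$.

A \emph{form} is a quadratic map $q : \EE \to \LL$ from a vector bundle
of rank $4$ to a line bundle. It has a polar form
$b_q(x,y) = q(x+y)-q(x)-q(y)$ and a zero scheme $\pi : Q \to S$ in the
bundle $\PP(\EE)$ of lines in $\EE$. It has \emph{simple degeneration}
if the geometric fibers of $\pi$ are integral surfaces, that is, smooth
quadrics or cones over smooth conics. When $2$ is invertible, this says
that the radical has rank at most $1$ in every fiber, which is the
definition in \cite{APS}. For such a form $\pi$ is flat, and $q$ amounts
to a line subbundle $\LL\dual \subset S^2(\EE\dual)$. A
\emph{similarity} is an isomorphism $\varphi : \EE \to \EE'$ matching
these line subbundles. Equivalently, $q' \circ \varphi = \lambda \circ q$
for an isomorphism $\lambda : \LL \to \LL'$, the \emph{factor} of
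$\varphi$. A \emph{projective similarity} is a similarity
$\NN \otimes \EE \to \EE'$, where $\NN$ is a line bundle and
$\NN \otimes \EE$ carries the induced form with values in
$\NN^{\otimes 2}\otimes\LL$.

If $\LL = \OO_S$, then $\CC_0(q)$ is the even part of the Clifford
algebra. It is locally free of rank $8$ and is generated by the products
$x \cdot y$ of sections of $\EE$. A similarity $\varphi$ with factor
$\lambda$ induces the isomorphism
\[
\CC_0(\varphi) : x \cdot y \longmapsto
\lambda\inv\, \varphi(x) \cdot \varphi(y).
\]
Multiplication by a unit of $\OO_S$ induces the identity. By gluing,
$\CC_0$ is defined for every $\LL$ and is functorial for projective
similarities; see \cite[Ch.~IV]{knus} and \cite{BK}. The following
standard lemma (cf.\ \cite[Prop.~1.1]{APS}) lets us pass between forms
and quadric bundles.

\begin{lemma}
\label{lem:linear}
If $q$ and $q'$ have simple degeneration, then every $S$-isomorphism
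$h : Q \to Q'$ is induced by a projective similarity, which is locally
unique up to a unit of $\OO_S$. In particular, $h$ determines an
isomorphism $\CC_0(q) \to \CC_0(q')$.
\end{lemma}

\begin{proof}
A geometric fiber $X$ of $\pi$ is normal with class group $\mathbb{Z}^2$
or $\mathbb{Z}$ \cite[II, Example~6.6.1 and Exercise~6.3]{hartshorne}, so
$\Pic(X)$ is torsion free. Since $\omega_X = \OO_X(-2)$, the line bundle
$\MM = h^*\OO_{Q'}(1) \otimes \OO_Q(-1)$ has trivial square on $X$, and
hence is trivial on $X$. As $h^0(\OO_X) = 1$ and $h^1(\OO_X) = 0$,
cohomology and base change \cite[III, Thm.~12.11]{hartshorne} gives
$\pi_*\OO_Q = \OO_S$ and $\MM \cong \pi^*\NN\dual$ for a line bundle
$\NN$. The ideal sequence of $Q \subset \PP(\EE)$ gives
\[
\EE\dual = \pi_*\OO_Q(1), \qquad
\LL\dual = \ker\bigl(S^2(\EE\dual) \to \pi_*\OO_Q(2)\bigr),
\]
and likewise for $Q'$. So pullback by $h$ is an isomorphism
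$(\EE')\dual \to (\NN \otimes \EE)\dual$ whose transpose is a projective
similarity inducing $h$. Every projective similarity inducing $h$ arises
in this way from an isomorphism $\MM \cong \pi^*\NN\dual$, and locally
two of these differ by a unit of $\pi_*\OO_Q = \OO_S$.
\end{proof}

An Azumaya $\OO_S$-algebra is \emph{split} if it is isomorphic to
$\EEnd(\EE)$ for a vector bundle $\EE$. We use three basic facts about
Azumaya algebras, for which see \cite{AG} and
\cite[I.4, IV.1--2]{milne}.
\begin{enumerate}
\item[(A1)] An Azumaya algebra over a strictly henselian local ring is a
matrix algebra. A finite commutative algebra over such a ring is a
product of such rings, so an Azumaya quaternion $\OO_T$-algebra is
locally isomorphic to $M_2(\ZZ)$.

\item[(A2)] (Skolem--Noether) Automorphisms of a matrix algebra over a
semilocal ring are inner. Hence $\ZZ$-algebra automorphisms of
$M_2(\ZZ)$ are locally inner. Also, an $\OO_S$-algebra isomorphism
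$\EEnd(\EE) \to \EEnd(\EE')$ is locally induced by an isomorphism
$\EE \to \EE'$, unique up to a unit, and globally by an isomorphism
$\NN \otimes \EE \to \EE'$ for some line bundle $\NN$.

\item[(A3)] (Auslander--Goldman, Grothendieck) On a regular integral
scheme, an Azumaya algebra that is split at the generic point is split
\cite[IV.2.5--2.6]{milne}.
\end{enumerate}

\section{Hermitian matrices and simple degeneration}
\label{sec:hermitian}

Let $R$ be a commutative ring and $Z$ a \emph{quadratic} $R$-algebra,
that is, a commutative algebra that is locally free of rank $2$. We do
not assume that $Z$ is \'etale. Conjugation $\bar z = \Tr(z) - z$ is an
$R$-algebra involution of $Z$, and $z\bar z \in R$ is the norm of $z$.
For $x \in M_2(Z)$, let $x^*$ be the conjugate transpose and $x^\sharp$
the adjugate. These are commuting $R$-linear involutions that reverse
products, and $xx^\sharp = x^\sharp x = \det x$. Let $e_{ij}$ be the
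matrix units. Consider the $R$-module and quadratic form
\[
H(Z) = \left\{ \begin{pmatrix} r & z \\ \bar z & s \end{pmatrix} :
r,s \in R,\ z \in Z \right\}, \qquad \det = rs - z\bar z .
\]
Their formation commutes with base change. Over an algebraically closed
field $k$, the algebra $Z$ is $k \times k$ or $k[\epsilon]/(\epsilon^2)$,
and the form is $rs - z_0z_1$ or $rs - z_0^2$. So $H(Z)$ always has
simple degeneration. The next proposition is the calculation on which
the proof rests.

\begin{prop}
\label{prop:matrices}
Let $Z$ be a quadratic $R$-algebra and $H = H(Z)$.
\begin{enumerate}
\item[(a)] The rule $x \cdot y \mapsto xy^\sharp$ defines an isomorphism
$\CC_0(H) \to M_2(Z)$, by which we identify these algebras.
\item[(b)] For $g \in \GL_2(Z)$, the map $\rho(g) : x \mapsto gxg^*$ is
a similarity of $H$, and $\CC_0(\rho(g)) = \Int(g)$.
\item[(c)] A similarity $\varphi$ of $H$ with
$\CC_0(\varphi) = \mathrm{id}$ is multiplication by a unit of $R$.
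\end{enumerate}
\end{prop}

\begin{proof}
(a) For $x \in H$, the block matrix
$\left(\begin{smallmatrix} 0 & x \\ x^\sharp & 0 \end{smallmatrix}\right)$
has square $\det x$. This defines a representation of the Clifford
algebra. On the even part it is block diagonal, and the upper block is
the required homomorphism. For $y = ze_{12} + \bar z e_{21}$ we have
$e_{11}y^\sharp = -ze_{12}$ and $e_{22}y^\sharp = -\bar z e_{21}$. As $z$
varies, these elements generate $M_2(Z)$ as a ring. So the homomorphism
is a surjection between locally free modules of rank $8$, hence an
isomorphism.

(b) The matrix $gxg^*$ is fixed by $*$. Its diagonal entries have the
form $ru\bar u + \Tr(uz\bar v) + sv\bar v$, where $(u,v)$ is a row of
$g$, so they lie in $R$. Thus $\rho$ is an action of $\GL_2(Z)$ on $H$,
and $\rho(g)$ multiplies determinants by
$\lambda = \det g \cdot \det g^* \in R^\times$. Finally,
\[
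\lambda\inv (gxg^*)(gyg^*)^\sharp
= \lambda\inv\, gx\, g^*(g^*)^\sharp\, y^\sharp g^\sharp
= g\,(xy^\sharp)\,g\inv .
\]

(c) Let $\lambda$ be the factor of $\varphi$, and put
$p = \varphi(1) =
\left(\begin{smallmatrix} r & z \\ \bar z & s \end{smallmatrix}\right)$,
so that $p^\sharp p = \lambda$. Since $\CC_0(\varphi)$ fixes $x \cdot 1$,
we have $\varphi(x)p^\sharp = \lambda x$, and hence $\varphi(x) = xp$ for
all $x \in H$. Now $e_{11}p \in H$ forces $z = 0$, and
$(e_{12}+e_{21})p \in H$ forces $r = s$. So $\varphi$ is multiplication
by $r$, and $r^2 = \lambda$ is a unit.
\end{proof}

\begin{lemma}
\label{lem:local}
A form $q$ with simple degeneration is locally similar to $H(Z)$ for
some quadratic algebra $Z$.
\end{lemma}

\begin{proof}
Since $\pi$ is flat with integral geometric fibers, its smooth locus
surjects onto $S$, and so locally has a section \cite[17.16.3]{EGA4}. We
may thus assume that $S = \Spec R$, that $q$ takes values in $R$, and
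that there is a vector $e$ with $q(e) = 0$ and $b_q(e,-)$ surjective.
Choose $e'$ with $b_q(e,e') = 1$ and replace it by $e' - q(e')e$, so
that $q(e') = 0$. Then $e$ and $e'$ span a hyperbolic plane, which
splits off. On its orthogonal complement, $q$ is nonzero in every fiber,
because the fibers of $\pi$ are irreducible. Locally, then, the
complement has a basis $v_0, v_1$ for which $u = -q(v_0)$ is a unit. For
suitable $t,n \in R$ we obtain
\begin{equation}
\label{eq:normal}
u\inv q(rue + se' + z_0v_0 + z_1v_1) = rs - (z_0^2 + tz_0z_1 + nz_1^2).
\end{equation}
The expression in parentheses is the norm of $z_0 + z_1w$ in
$Z = R[w]/(w^2 - tw + n)$.
\end{proof}

By Lemma~\ref{lem:local} and Proposition~\ref{prop:matrices}(a),
$\CC_0(q)$ is locally of the form $M_2(Z)$. So its center is a quadratic
$\OO_S$-algebra, over which $\CC_0(q)$ is an Azumaya quaternion algebra.
The spectrum of the center is the discriminant cover of $q$.

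\begin{defin}
\label{def:marked}
A \emph{marked form} is a form $q$ with simple degeneration, together
with an $\OO_S$-algebra isomorphism from $\ZZ = f_*\OO_T$ to the center
of $\CC_0(q)$. The set $\Quadrics_2(T/S)$ consists of the quadric
bundles of marked forms, up to $S$-isomorphisms inducing $\ZZ$-linear
maps on $\CC_0$. By Lemma~\ref{lem:linear}, it is also the set of marked
forms up to projective similarities inducing $\ZZ$-linear maps on
$\CC_0$.
\end{defin}

The Gram determinant of \eqref{eq:normal} is $t^2 - 4n$, the
discriminant of $Z$. Hence the degeneration scheme of a marked form is
the branch scheme $D$ of $f$. In the setting of \cite{APS}, the
requirement that the form degenerate along $D$ with multiplicity one is
therefore automatic.

Let $\HH = H(\ZZ)$, a form on $S$ with $\CC_0(\HH) = M_2(\ZZ)$. A
\emph{frame} of an Azumaya quaternion $\OO_T$-algebra $\BB$ is a
$\ZZ$-algebra isomorphism $\beta : M_2(\ZZ) \to \BB$ defined over some
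\'etale $S$-scheme. By (A1) and (A2), frames exist locally, and any two
are locally related by $\beta' = \beta \circ \Int(g)$ with
$g \in \GL_2(\ZZ)$.

\begin{prop}
\label{prop:frames}
Let $q : \EE \to \LL$ be a marked form. Every frame of $\CC_0(q)$ is
locally equal to $\CC_0(\varphi)$ for a similarity
$\varphi : \HH \to \EE$, and $\varphi$ is unique up to a unit of $\OO_S$.
\end{prop}

\begin{proof}
Locally, Lemma~\ref{lem:local} gives a similarity $H(Z) \to \EE$. It
identifies $Z$ with the center of $\CC_0(q)$, hence with $\ZZ$. An
isomorphism of quadratic algebras preserves traces, and so commutes with
conjugation. Applying this one entrywise identifies $H(Z)$ with $\HH$,
compatibly with Proposition~\ref{prop:matrices}(a). We obtain a
similarity $\varphi_0 : \HH \to \EE$ for which $\CC_0(\varphi_0)$ is
$\ZZ$-linear, that is, a frame. By Proposition~\ref{prop:matrices}(b),
every other frame is locally
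$\CC_0(\varphi_0) \circ \Int(g) = \CC_0(\varphi_0 \circ \rho(g))$.
Uniqueness is Proposition~\ref{prop:matrices}(c).
\end{proof}

\section{The norm algebra and the norm form}
\label{sec:norm}

Let $\BB$ be an Azumaya quaternion $\OO_T$-algebra. Its frames form a
torsor under the \'etale sheaf $\GL_2(\ZZ)/\ZZ^\times$ on $S$. Since
$\rho(z)$ is the scalar $z\bar z$ for $z \in \ZZ^\times$, this sheaf acts
on the $\OO_S$-algebra $\EEnd(\HH)$ by $g \mapsto \Int(\rho(g))$. The
\emph{norm algebra} $\sA_{\BB}$ is the twist of $\EEnd(\HH)$ by the
torsor of frames. Thus $\sA_{\BB}$ is an Azumaya $\OO_S$-algebra of
degree $4$, and each frame $\beta$ gives an isomorphism
$\nu_\beta : \EEnd(\HH) \to \sA_{\BB}$, subject to the rule
\begin{equation}
\label{eq:twist}
\nu_{\beta \circ \Int(g)} = \nu_\beta \circ \Int(\rho(g)).
\end{equation}

\begin{theorem}
\label{thm:general}
Let $T \to S$ be any double cover. Then $\CC_0$ is a bijection from
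$\Quadrics_2(T/S)$ onto the set of isomorphism classes of Azumaya
quaternion $\OO_T$-algebras $\BB$ for which $\sA_{\BB}$ is split.
\end{theorem}

\begin{proof}
We first construct the inverse map. Suppose given $\BB$ and an
isomorphism $\sigma : \sA_{\BB} \to \EEnd(\EE)$. A \emph{chart} of
$\sigma$ is a pair $(\beta,\varphi)$, defined over some \'etale
$S$-scheme, of a frame $\beta$ and a module isomorphism
$\varphi : \HH \to \EE$ with $\sigma \circ \nu_\beta = \Int(\varphi)$. By
(A2) and \eqref{eq:twist}, charts exist locally, and any two are locally
related by
\[
\beta' = \beta \circ \Int(g), \qquad
\varphi' = \varphi \circ c\rho(g)
\qquad (g \in \GL_2(\ZZ),\ c \in \OO_S^\times).
\]
Since $c\rho(g)$ is a similarity of $\HH$, the line subbundle of
$S^2(\EE\dual)$ spanned by $\det \circ\, \varphi\inv$ does not depend on
the chart. These lines glue to a form $q : \EE \to \LL$ for which every
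$\varphi$ is a similarity; in particular $q$ has simple degeneration.
Since $\CC_0(c\rho(g)) = \Int(g)$, the isomorphism
$\beta \circ \CC_0(\varphi)\inv$ does not depend on the chart either.
These isomorphisms glue to
\[
\alpha : \CC_0(q) \xrightarrow{\ \sim\ } \BB .
\]
Give $q$ the marking that makes $\alpha$ linear over $\ZZ$. We call this
marked form the \emph{norm form} $N_{T/S}(\BB)$.

If $\sigma' : \sA_{\BB} \to \EEnd(\EE')$ is another splitting, giving
$q'$ and $\alpha'$, then by (A2) the map $\sigma' \circ \sigma\inv$ is
induced by some $\psi : \NN \otimes \EE \to \EE'$. After locally
trivializing $\NN$, each chart $(\beta,\varphi)$ of $\sigma$ gives a
chart $(\beta, \psi \circ \varphi)$ of $\sigma'$. So $\psi$ is a
projective similarity with $\alpha' \circ \CC_0(\psi) = \alpha$. Thus
the class of $N_{T/S}(\BB)$ in $\Quadrics_2(T/S)$ depends only on the
isomorphism class of $\BB$, and $\alpha$ shows that
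$\CC_0 \circ N_{T/S}$ is the identity.

Conversely, let $q : \EE \to \LL$ be a marked form and $\BB = \CC_0(q)$.
By Proposition~\ref{prop:frames}, each frame $\beta$ is locally
$\CC_0(\varphi)$ for a similarity $\varphi : \HH \to \EE$, and
$\Int(\varphi)$ depends only on $\beta$. Replacing $\beta$ by
$\beta \circ \Int(g)$ replaces $\varphi$ by $\varphi \circ \rho(g)$, up
to a unit. By \eqref{eq:twist}, the maps
$\Int(\varphi) \circ \nu_\beta\inv$ therefore glue to a splitting
$\sigma : \sA_{\BB} \to \EEnd(\EE)$. The pairs
$(\CC_0(\varphi),\varphi)$ are charts of $\sigma$, so the construction
above returns $q$, with $\alpha = \mathrm{id}$. Hence
$N_{T/S} \circ \CC_0$ is the identity.
\end{proof}

It remains to recognize $\sA_{\BB}$ as the corestriction. Let
$U \subset S$ be the open set over which $f$ is \'etale, and
$V = f\inv(U)$. Let ${}^\iota\BB = \{{}^\iota b : b \in \BB\}$ be $\BB$
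with the conjugate action of $\ZZ$. By definition, the classical norm
$N_{V/U}(\BB)$ is the subalgebra of
$(\BB \otimes_{\ZZ} {}^\iota\BB)|_U$ fixed by the switch
$a \otimes {}^\iota b \mapsto b \otimes {}^\iota a$. Over a field, its
Brauer class is the corestriction of that of $\BB$ \cite[\S3.B]{KMRT}.

\begin{lemma}
\label{lem:cores}
There is a canonical isomorphism $N_{V/U}(\BB) \cong \sA_{\BB}|_U$.
\end{lemma}

\begin{proof}
Let $Z$ be an \'etale quadratic $R$-algebra. The isomorphism
\[
\kappa : M_2(Z) \otimes_Z {}^\iota M_2(Z) \to \End_Z(M_2(Z)), \qquad
\kappa(a \otimes {}^\iota b)(x) = axb^*,
\]
carries the switch to conjugation by $*$, since $(ax^*b^*)^* = bxa^*$.
The fixed module of the semilinear involution $*$ is $H(Z)$. By Galois
descent, $M_2(Z) = H(Z) \otimes_R Z$, and $\kappa$ restricts to an
isomorphism from the classical norm of $M_2(Z)$ onto $\End_R(H(Z))$.
Moreover $\kappa(g \otimes {}^\iota g) = \rho(g)$. By \eqref{eq:twist},
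the isomorphisms $\nu_\beta \circ \kappa \circ N_{V/U}(\beta)\inv$ are
independent of the frame $\beta$, so they glue.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The generic point of $S$ lies in $U$. By Lemma~\ref{lem:cores}, an
Azumaya quaternion $\OO_T$-algebra $\BB$ belongs to $\Az_2(T/S)$ if and
only if $\sA_{\BB}$ is generically split. By (A3), this holds if and
only if $\sA_{\BB}$ is split. Now apply Theorem~\ref{thm:general}.
\end{proof}

\begin{remark}
In \cite[Thm.~5.2]{APS}, the norm form is obtained by extending from $U$
the form whose adjoint involution is $\tau \otimes {}^\iota\tau$, where
$\tau$ is the standard involution of $\BB$. Our form has the same
restriction to $U$. Indeed, in a frame $\tau$ is the adjugate, the polar
form of $\det$ is $\tr(xy^\sharp)$, and
\[
\tr\bigl((axb^*)\,y^\sharp\bigr)
= \tr\bigl(x\,(a^\sharp y (b^\sharp)^*)^\sharp\bigr).
\]
The two norm forms define the same element of $\Quadrics_2(T/S)$, since
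both have even Clifford algebra $\BB$.
\end{remark}

\begin{remark}
\label{rem:unmarked}
The group $\Aut(T/S)$ acts on markings and on $\OO_T$-algebra
structures, and $\CC_0$ is equivariant. In Theorem~\ref{thm:main}, this
group is generated by the covering involution $\iota$. Passing to
orbits, we get a bijection between $S$-isomorphism classes of unmarked
quadric surface bundles with simple degeneration whose discriminant
cover is isomorphic to $T$, and $\Az_2(T/S)$ modulo
$\BB \sim \iota^*\BB$. The action can be nontrivial. For the quotient
$\PP^1 \times \PP^1 \to \PP^2$ by the exchange of factors over
$\mathbb{C}$, the algebra $\BB = \EEnd(\OO \oplus \OO(1,0))$ is not
isomorphic to $\iota^*\BB$, even as a vector bundle.
\end{remark}

\end{document}
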